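\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\OS}{\mathbf{OrdStone}}
\newcommand{\Pries}{\mathbf{Pries}}
\newcommand{\Des}{\mathbf{Des}}
\newcommand{\Rel}{\mathbb{R}\mathrm{el}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\sto}{\nrightarrow}
\newcommand{\Q}{\mathbb{Q}}

\title[Effective descent for Priestley spaces]{Effective descent for Priestley spaces}
\author{Claude}
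\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the effective descent morphisms of Priestley spaces, or equivalently of spectral spaces, and so answer a question of Janelidze and Sobral.
They are the morphisms along which every chain with at most three elements lifts, and every non-empty closed chain lifts on a non-empty relatively open subset.
The main step recasts the Priestley separation axiom in a form that can be read as a unique choice principle in the double category of relations relative to surjections and embeddings.
We also determine the bases over which the first condition suffices, and show that the dual class of homomorphisms of distributive lattices has no first-order axiomatisation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A morphism $p\colon E\to B$ is an effective descent morphism when objects over $B$ amount to objects over $E$ with gluing data \cite{JT94}.
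In an exact category, these morphisms are the regular epimorphisms.
For spaces and orders the answer is less immediate.
Reiterman and Tholen \cite{RT94} found it for topological spaces.
Janelidze and Sobral \cite{JS02} explained the finite case of their theorem: a monotone map of finite preorders is an effective descent morphism exactly when every chain $b_0\le b_1\le b_2$ lifts along it.
For Stone spaces surjectivity suffices, a result usually credited to Makkai.

Priestley spaces generalise both finite posets and Stone spaces.
Their category is dual to that of bounded distributive lattices \cite{Pri70} and isomorphic to that of spectral spaces \cite{Cor75}.
Dias and Sobral \cite{DS06} characterised its descent morphisms and studied their effectiveness by passing to larger categories of ordered spaces.
Janelidze and Sobral \cite{JS14} then asked for a description of the effective descent morphisms.
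They solved the problem for morphisms with finite codomain, and for morphisms that are open and order-open.
To our knowledge, the general case has remained open.
The difficulty is that gluing produces a Stone space with a closed order, and Stralka \cite{Str80} showed that such a space can fail the Priestley separation axiom.

This difficulty can be described in the language of Hoshino and Nasu \cite{HN23}.
They organise the relations relative to a stable factorisation system into a double category, keeping the original morphisms apart from the functional relations.
Unique choice, which says that a functional relation comes from a morphism, thereby becomes a property that may fail.
Extending work of Kelly \cite{Kel91}, they trace its failure to the monomorphisms in the left class of the factorisation system.
For ordered Stone spaces, we show that the separation axiom is, up to a condition on fibres, a restricted form of unique choice.
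In that form it can be transported along $p$, and we obtain the following answer.
A chain of $B$ is said to \emph{lift} if it is the image of a chain of $E$.

\begin{theorem*}[Theorem \ref{thm:main}]
The following are equivalent for a morphism $p\colon E\to B$ of Priestley spaces.
\begin{enumerate}
\item $p$ is an effective descent morphism.
\item $p$ is an effective descent morphism for monomorphisms.
\item Every chain of $B$ with at most three elements lifts, and there is no perfect chain $K$ of $B$ for which $E\times_B S(K)$ is a Priestley space.
\item Every chain of $B$ with at most three elements lifts, and every non-empty closed chain of $B$ has a non-empty relatively open subset that lifts.
\end{enumerate}
\end{theorem*}

Condition iv) is the description we are after, since it mentions only $p$.
Condition ii) says that all obstructions occur among descent data whose fibres have at most one point.
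Condition iii) lists these obstructions.
A perfect chain is a non-empty closed chain without isolated points, and $S(K)$ is obtained from $K$ by keeping only the inequalities between equal or adjacent points.
The bijections $S(K)\to K$ are the failures of unique choice that matter here.

We also determine when the infinitary half of iv) can be dropped.
This is possible exactly over the bases that contain no copy of the ordered set $\Q$.
Over any other base, there is no $n$ for which lifting chains with $n$ elements is enough.
Table \ref{tab} summarises the result.
Both cases treated in \cite{JS14} follow, under weaker hypotheses.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Base $B$ & What has to lift & Reference\\
\hline\hline
finite & chains with at most three elements & \cite{JS14}\\
\hline
no copy of $\Q$ & chains with at most three elements & Theorem \ref{thm:bases}\\
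\hline
arbitrary & the same, and a non-empty open part & Theorem \ref{thm:main}\\
 & of each non-empty closed chain & \\
\hline
\end{tabular}
\smallskip
\caption{Criteria for effective descent of Priestley spaces}
\label{tab}
\end{table}

\subsection*{The outline of the paper}
Section \ref{sec:background} recalls ordered Stone spaces, their relations, and descent.
Section \ref{sec:main} contains the proof.
It introduces threads, uses them to reformulate the separation axiom, descends the order relation, and ends with the characterisation theorem.
Section \ref{sec:classes} draws consequences for particular bases and for distributive lattices, and compares them with earlier results.
Section \ref{sec:future} lists some remaining questions.

\subsection*{Notation}
Categories are written in bold and double categories with a blackboard bold initial.
Vertical arrows are written $\to$ and horizontal arrows $\sto$.
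Functions are composed in the classical order.
A chain is a totally ordered subset, and $[z,z']$ is a closed interval in a chain.
Lattices and their homomorphisms are bounded.
We use the axiom of choice.

\section{Background}\label{sec:background}

\subsection{Ordered Stone spaces}

\begin{definition}
An \emph{ordered Stone space} is a compact Hausdorff totally disconnected space $A$ with a partial order that is closed in $A\times A$.
It is a \emph{Priestley space} if, whenever $x\not\le y$, some clopen up-set contains $x$ and omits $y$.
With continuous monotone functions as morphisms, these form categories $\Pries\subset\OS$.
\end{definition}

Both categories have finite limits, computed on the underlying spaces with the componentwise order.
Their monomorphisms are the injective morphisms.
Closed subsets carry the induced topology and order.
A closed subset of a Priestley space is a Priestley space, and so is a finite poset.
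In a Priestley space, the sets $U\setminus V$, with $U$ and $V$ clopen up-sets, form a base of the topology.

\begin{definition}
A \emph{Priestley chain} is a totally ordered Priestley space.
A \emph{jump} in it is a pair $z<z'$ with no point strictly in between.
A Priestley chain is \emph{perfect} if it is non-empty and has no isolated point.
A \emph{perfect chain of $B$} is a closed subset of a Priestley space $B$ that is a perfect Priestley chain.
\end{definition}

\begin{remark}\label{rem:chains}
We use the following facts without further comment.
The closure of a chain in an ordered Stone space is a chain, because comparability is a closed relation.
In particular, maximal chains are closed.

In a Priestley chain $Z$, open intervals are open, and the clopen intervals form a base.
By compactness, each non-empty closed subset has a least and a greatest element.
Hence a point other than the two ends of $Z$ is isolated exactly when it belongs to two jumps.
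Every non-empty open subset of a perfect chain is infinite.
\end{remark}

\subsection{Relations relative to surjections and embeddings}

Let $\Surj$ be the class of surjective morphisms in $\OS$, and $\Emb$ the class of \emph{embeddings}, that is, isomorphisms onto closed subsets.
Factoring a morphism through its image makes $(\Surj,\Emb)$ an orthogonal factorisation system, and surjections are stable under pullback.

For a stable factorisation system $(\mathrm E,\mathrm M)$ on a finitely complete category $\mathbf C$, the double category $\Rel_{\mathrm E,\mathrm M}(\mathbf C)$ has the morphisms of $\mathbf C$ as vertical arrows.
Its horizontal arrows $X\sto Y$ are the arrows $R\to X\times Y$ in $\mathrm M$.
A \emph{map} is a horizontal arrow with a right adjoint.
It is \emph{representable} if it is the companion of a vertical arrow.

\begin{fact}[{\cite[\S\S 3, 4.2]{HN23}}]\label{fact:HN}
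The double category $\Rel_{\mathrm E,\mathrm M}(\mathbf C)$ is a cartesian equipment with Beck--Chevalley pullbacks and strong tabulators.
Suppose that $\mathrm E$ consists of epimorphisms.
Then the left leg of the tabulator of any map is a monomorphism in $\mathrm E$.
Moreover, all maps are representable if and only if $\mathrm M$ contains all monomorphisms.
\end{fact}

We work in $\mathbb D=\Rel_{\Surj,\Emb}(\OS)$.
A horizontal arrow $X\sto Y$ is a closed subset of $X\times Y$, and composition is the usual composition of relations.
By Fact \ref{fact:HN}, a map $X\sto Y$ is a span $X\leftarrow X'\to Y$ whose left leg is a continuous monotone bijection.
So it is the graph of a continuous function, and every such graph is a map.
Thus \emph{the maps of $\mathbb D$ are the continuous functions, and the representable ones are the monotone ones}.
We identify a map with its function.

The order of $A$ is itself a horizontal arrow $A\sto A$.
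The one-sided horizontal arrows $A\sto 1$ are the closed subsets of $A$.
The separation axiom asks that the order be recoverable from the clopen one-sided arrows which it preserves.
We write the proofs with points, so that they can be checked directly.

\subsection{Descent}

Let $p\colon E\to B$ be a morphism in $\mathbf C$, where $\mathbf C$ is $\Pries$ or $\OS$.

\begin{definition}
A \emph{descent datum} for $p$ in $\mathbf C$ consists of a morphism $g\colon C\to E$ and a morphism $E\times_B C\to C$, written $(e,c)\mapsto e\cdot c$, such that
\[
g(e\cdot c)=e,\qquad g(c)\cdot c=c,\qquad e\cdot(e'\cdot c)=e\cdot c.
\]
Together with the equivariant morphisms over $E$, descent data form a category $\Des_{\mathbf C}(p)$.
The \emph{comparison functor} $\mathbf C/B\to\Des_{\mathbf C}(p)$ sends $A$ to $E\times_B A$ with $e\cdot(e',a)=(e,a)$.

We call $p$ an \emph{effective descent morphism} if this functor is an equivalence.
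We call it an \emph{effective descent morphism for monomorphisms} if the functor restricts to an equivalence from the monomorphisms $A\to B$ to the descent data with $g$ monic.
Unless stated otherwise, $\mathbf C$ is $\Pries$.
\end{definition}

\begin{definition}
A chain $J\subset B$ \emph{lifts} along $p$ if $J=p(T)$ for some chain $T\subset E$.
\end{definition}

\begin{remark}\label{rem:lift}
Equivalently, there are points $e_b\in p^{-1}(b)$, for $b\in J$, such that $e_b\le e_{b'}$ whenever $b\le b'$.
Each of these inequalities is a closed condition on the compact space $\prod_{b\in J}p^{-1}(b)$.
Hence a chain lifts if and only if all its finite subsets do.
\end{remark}

\section{Characterising effective descent morphisms}\label{sec:main}

\subsection{One-sided relations and threads}

We begin with the preorder that the clopen one-sided relations determine.
It is the zero-dimensional case of the chain relation of topological dynamics, and the next lemma adapts standard properties of that relation; see \cite{Aki93}.

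\begin{definition}
Let $Y$ be a closed subset of an ordered Stone space $A$.
We write $x\preceq_Y y$ if $x,y\in Y$ and every clopen up-set of the space $Y$ that contains $x$ also contains $y$.
\end{definition}

This is a preorder on $Y$ containing $\le$, and the two agree exactly when $Y$ is a Priestley space.
If $Y\subset Y'$, then $x\preceq_Y y$ implies $x\preceq_{Y'}y$.
If $f\colon A\to B$ is a morphism into a Priestley space, then $x\preceq_Y y$ implies $fx\le fy$.

\begin{lemma}\label{lem:local}
Let $A$ be an ordered Stone space.
\begin{enumerate}
\item Let $(Y_i)$ be a downward directed family of closed subsets, with intersection $Y$.
If $x\preceq_{Y_i}y$ for every $i$, then $x\preceq_Y y$.
\item If $x\preceq_Y y$, then the set $I=\{w\mid x\preceq_Y w\preceq_Y y\}$ is closed, and $x\preceq_I y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), let $U$ be a clopen up-set of $Y$ containing $x$.
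Choose a clopen subset $W$ of $A$ with $W\cap Y=U$.
The compact set
\[
\{(a,a')\mid a\le a',\ a\in W,\ a'\notin W\}
\]
misses $Y\times Y$, so it misses $Y_i\times Y_i$ for some $i$.
Then $W\cap Y_i$ is a clopen up-set of $Y_i$ containing $x$.
Hence $y\in W\cap Y=U$.

For ii), let $U$ and $V$ range over the clopen up-sets of $Y$ with $x\in U$ and $y\notin V$.
The sets $U\setminus V$ form a downward directed family with intersection $I$, and each contains $x$ and $y$.
Let $W$ be a clopen up-set of $U\setminus V$ containing $x$.
Then $W\cup(U\cap V)$ is a clopen up-set of $Y$, so it contains $y$, and therefore $y\in W$.
Thus $x\preceq_{U\setminus V}y$, and i) applies.
\end{proof}

We now single out the maps for which unique choice will be required.

\begin{definition}
A \emph{thread} in an ordered Stone space $A$ is a map $\varphi\colon Z\sto A$ in $\mathbb D$, with $Z$ a Priestley chain, such that $\varphi z\le\varphi z'$ for every jump $z<z'$.
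\end{definition}

The composite of a thread with a vertical arrow $A\to A'$ is a thread.
So is the restriction of a thread to a closed interval.

\begin{lemma}\label{lem:thread}
If $\varphi\colon Z\sto A$ is a thread and $z\le z'$, then $\varphi z\preceq_A\varphi z'$.
In particular, every thread in a Priestley space is representable.
\end{lemma}

\begin{proof}
Suppose that a clopen up-set $U$ of $A$ contains $\varphi z$ and omits $\varphi z'$.
The set $W=[z,z']\cap\varphi^{-1}(U)$ is clopen in $[z,z']$.
Let $w'$ be the least point of $[z,z']\setminus W$, and $w$ the greatest point of $W\cap[z,w']$.
Then $w<w'$ is a jump, so $\varphi w\le\varphi w'$.
This is impossible, because $\varphi w\in U$ and $\varphi w'\notin U$.
\end{proof}

The following construction is Stralka's \cite{Str80} when $K$ is the Cantor set with its usual order.

\begin{definition}
For a perfect chain $K$, let $S(K)$ be the topological space $K$ with the relation
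\[
k\sqsubseteq k'\quad\Longleftrightarrow\quad k=k',\ \text{or } k<k' \text{ is a jump of } K.
\]
\end{definition}

\begin{lemma}\label{lem:stralka}
The space $S(K)$ is an ordered Stone space.
The identity function $K\sto S(K)$ is a thread that is not representable, and $S(K)$ is not a Priestley space.
\end{lemma}

\begin{proof}
No point of $K$ belongs to two jumps, so $\sqsubseteq$ is a partial order.
It is obtained from the order of $K$ by removing the open sets $\{(k,k')\mid k<m<k'\}$ for $m\in K$, so it is closed.
The identity function is a thread by definition.
It is not monotone, since $K$ is infinite and so its two ends do not form a jump.
The last assertion follows from Lemma \ref{lem:thread}.
\end{proof}

The left leg of the tabulator of this thread is the monic surjection $S(K)\to K$, as in Fact \ref{fact:HN}.

\subsection{The separation axiom as a unique choice principle}

Our next task is a converse to Lemma \ref{lem:thread}.
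We find the required thread by a minimality argument, modelled on the construction of an irreducible continuum between two points.

\begin{lemma}\label{lem:minimal}
Suppose that $x\preceq_A y$.
Then there is a minimal closed subset $Z$ of $A$ with $x\preceq_Z y$.
For such a $Z$, the preorder $\preceq_Z$ is total, with $x$ least and $y$ greatest.
\end{lemma}

\begin{proof}
A minimal $Z$ exists by Lemma \ref{lem:local} i) and Zorn's lemma.
By Lemma \ref{lem:local} ii) and minimality, $x\preceq_Z z\preceq_Z y$ for all $z\in Z$.

Suppose that $\preceq_Z$ is not total.
Then there are clopen up-sets $U,V$ of $Z$ such that $U\setminus V$ and $V\setminus U$ are both non-empty.
Since $U$ and $V$ are proper and non-empty, we have $x\notin U\cup V$ and $y\in U\cap V$.
Put
\[
Z_1=Z\setminus(V\setminus U),\qquad Z_2=Z\setminus(U\setminus V).
\]
These are proper clopen subsets of $Z$ containing $x$ and $y$, with $U\subset Z_1$ and $V\subset Z_2$.
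By minimality, each $Z_i$ has a clopen up-set $W_i$ that contains $x$ and omits $y$.
The set
\[
W=(W_1\cap W_2)\cup(W_1\cap U)\cup(W_2\cap V)
\]
is clopen in $Z$, contains $x$, and omits $y$.

We check that $W$ is an up-set of $Z$, which contradicts $x\preceq_Z y$.
The sets $W_1\cap U$ and $W_2\cap V$ are up-sets of $Z$, since $U\subset Z_1$ and $V\subset Z_2$.
Let $w\in W_1\cap W_2$ and $w\le z\in Z$.
If $z\in U$, then $z\in W_1\cap U$.
If $z\in V$, then $z\in W_2\cap V$.
Otherwise $z\in Z_1\cap Z_2$, and so $z\in W_1\cap W_2$.
\end{proof}

\begin{theorem}\label{thm:choice}
Let $f\colon A\to B$ be a morphism in $\OS$ such that $B$ and all fibres of $f$ are Priestley spaces.
The following are equivalent.
\begin{enumerate}
\item $A$ is a Priestley space.
\item Every thread in $A$ is representable.
\item There is no embedding $S(Z)\to A$ with $Z$ a perfect chain.
\end{enumerate}
\end{theorem}

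\begin{proof}
The implication i) $\Rightarrow$ ii) is Lemma \ref{lem:thread}.
For ii) $\Rightarrow$ iii), an embedding $S(Z)\to A$ would carry the thread of Lemma \ref{lem:stralka} to a non-monotone thread in $A$.

For iii) $\Rightarrow$ i), suppose that $A$ is not a Priestley space.
Choose $x\preceq_A y$ with $x\not\le y$, and take $Z$ as in Lemma \ref{lem:minimal}.
We write $\preceq$ for $\preceq_Z$ and keep $\le$ for the order of $A$.

We first show that $\preceq$ is antisymmetric.
Suppose that $z\preceq z'$ and $fz=fz'$.
Since $f$ sends $\preceq$ to the order of $B$, the set $I=\{w\mid z\preceq w\preceq z'\}$ lies in one fibre of $f$.
It is therefore a Priestley space, and Lemma \ref{lem:local} ii) gives $z\le z'$.
Now if $z\preceq z'\preceq z$, then $fz=fz'$, so $z\le z'\le z$ and $z=z'$.

Thus $\preceq$ is a total order.
By its definition, it satisfies the separation axiom, so $(Z,\preceq)$ is a Priestley chain.
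We claim that, for distinct $z,z'\in Z$,
\begin{equation}\label{eq:jump}
z\le z'\quad\Longleftrightarrow\quad z\prec z'\text{ is a jump of }(Z,\preceq).
\end{equation}
If $z\prec z'$ is a jump, then $z\preceq_{\{z,z'\}}z'$ by Lemma \ref{lem:local} ii), and hence $z\le z'$.
Conversely, let $z\le z'$, so that $z\prec z'$.
Remove from $Z$ the points strictly between $z$ and $z'$.
The remaining set $Z'$ is closed and contains $x$ and $y$.
Each jump of $(Z',\preceq)$ is either a jump of $(Z,\preceq)$ or the pair $z\prec z'$.
Hence the identity function is a thread from $(Z',\preceq)$ to the subspace $Z'$ of $A$.
Lemma \ref{lem:thread} gives $x\preceq_{Z'}y$.
By minimality $Z'=Z$, which proves \eqref{eq:jump}.

Since $\le$ is transitive, \eqref{eq:jump} shows that no point belongs to two jumps.
So only $x$ and $y$ can be isolated in $Z$.
Let $Z^\circ$ be obtained by removing whichever of them is isolated.
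It is a clopen convex subset of $(Z,\preceq)$ without isolated points.
It is non-empty, because $x\not\le y$ and \eqref{eq:jump} give a point strictly between $x$ and $y$.
Thus $(Z^\circ,\preceq)$ is a perfect chain, and \eqref{eq:jump} says that the inclusion $S(Z^\circ)\to A$ is an embedding.
\end{proof}

\begin{corollary}\label{cor:fibrewise}
Let $B$ be a Priestley space that has no perfect chain, for instance a finite one.
If all fibres of a morphism $f\colon A\to B$ in $\OS$ are Priestley spaces, then so is $A$.
\end{corollary}

\begin{proof}
Otherwise there is an embedding $\varphi\colon S(Z)\to A$ with $Z$ perfect.
Regard $\varphi$ as a thread $Z\sto A$.
By Lemma \ref{lem:thread}, $f\varphi\colon Z\to B$ is monotone, so its image is a non-empty closed chain.
This chain has an isolated point $b$.
The preimage of $b$ is a non-empty clopen interval $[z,z']$ of $Z$, and is therefore infinite.
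On this interval, $\varphi$ is a thread in the Priestley space $f^{-1}(b)$.
Hence $\varphi z\le\varphi z'$, so $z\sqsubseteq z'$, and the interval has at most two points.
This is a contradiction.
\end{proof}

\subsection{Descending the order}

Fix a morphism $p\colon E\to B$ of Priestley spaces.
This subsection deals with the finite part of the criterion.
The role of three-element chains goes back to \cite{JS02}, and the passage to a larger category of ordered spaces is the strategy of \cite{DS06,JS14}.
We include proofs of the statements in the form we need.

\begin{proposition}\label{prop:OS}
If every chain of $B$ with at most three elements lifts, then $p$ is an effective descent morphism in $\OS$.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be ordered Stone spaces over $B$.
Since $p$ is surjective, an equivariant morphism $E\times_B A\to E\times_B A'$ over $E$ has the form $(e,a)\mapsto(e,va)$ for a unique function $v$ over $B$.
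The projection $E\times_B A\to A$ is a surjection of compact Hausdorff spaces, hence a quotient map, so $v$ is continuous.
Since two-element chains lift, each pair $a\le a'$ is the image of a pair $(e,a)\le(e',a')$, so $v$ is monotone.
Thus the comparison functor is fully faithful.

Let $g\colon C\to E$ be a descent datum.
Put $c\sim c'$ if $pg(c)=pg(c')$ and $g(c')\cdot c=c'$.
This is a closed equivalence relation, so its quotient $\pi\colon C\to A$ is compact Hausdorff.
Let $f\colon A\to B$ be induced by $pg$.
The function
\[
\langle g,\pi\rangle\colon C\to E\times_B A
\]
is continuous and equivariant, with inverse $(e,\pi c)\mapsto e\cdot c$.
So it is a homeomorphism.
In particular, each fibre of $f$ is homeomorphic to a fibre of $g$.
A connected subset of $A$ lies in a fibre of $f$, so $A$ is totally disconnected.

Define $\le$ on $A$ as the extension in $\mathbb D$ of the order of $C$ along $\pi$, that is, its image under $\pi\times\pi$.
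This relation is closed and reflexive, and $f$ preserves it.
We have
\begin{equation}\label{eq:order}
c\le c'\quad\Longleftrightarrow\quad g(c)\le g(c')\ \text{ and }\ \pi c\le\pi c'.
\end{equation}
Indeed, assume the right-hand side, and choose $d\le d'$ with $\pi d=\pi c$ and $\pi d'=\pi c'$.
Since the action is monotone, $c=g(c)\cdot d\le g(c')\cdot d'=c'$.
The other direction is clear.

Given $a\le a'\le a''$, lift $fa\le fa'\le fa''$ to $e\le e'\le e''$.
By \eqref{eq:order}, we have $(e,a)\le(e',a')\le(e'',a'')$ in $C$, and hence $a\le a''$.
If $a\le a'\le a$, then $fa=fa'$.
For any $e$ above this point we get $(e,a)\le(e,a')\le(e,a)$, so $a=a'$.
Thus $A$ is an ordered Stone space, and $\langle g,\pi\rangle$ is an isomorphism of descent data by \eqref{eq:order}.
\end{proof}

\begin{lemma}\label{lem:three}
If $p$ is an effective descent morphism for monomorphisms, then every chain of $B$ with at most three elements lifts.
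\end{lemma}

\begin{proof}
The restricted comparison functor reflects isomorphisms.
If $b\notin p(E)$, it would invert $\emptyset\to\{b\}$.
If a chain $b<b'$ did not lift, it would invert the bijection from the discretely ordered set $\{b,b'\}$ to this chain.
So chains with at most two elements lift.

Suppose that $b_0<b_1<b_2$ does not lift.
Let $C$ be the space $p^{-1}\{b_0,b_1,b_2\}$, with the relation obtained from the order of $E$ by deleting all pairs above $(b_0,b_2)$.
This relation is closed.
It is transitive, because a failure of transitivity would be a lift of $b_0<b_1<b_2$.
By Corollary \ref{cor:fibrewise}, applied over $\{b_0,b_1,b_2\}$, the space $C$ is a Priestley space.
The inclusion $C\to E$ with the action $e\cdot c=e$ is a descent datum.

By assumption, this datum is isomorphic to $E\times_B A$ for a monomorphism $A\to B$ in $\Pries$.
Then $A$ consists of one point $a_i$ above each $b_i$.
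Lifts of $b_0<b_1$ and of $b_1<b_2$ show that $a_0\le a_1\le a_2$.
Hence $a_0\le a_2$, so a lift of $b_0<b_2$ is a related pair in $C$.
But all such pairs were deleted.
\end{proof}

\subsection{The characterisation theorem for effective descent morphisms}

It remains to compare threads in $A$ with threads in $E\times_B A$.
The first lemma reads off a lift from a thread.
The second uses a lift to pull a thread back.

\begin{lemma}\label{lem:necessary}
Let $K$ be a perfect chain of $B$.
If $C=E\times_B S(K)$ is not a Priestley space, then a non-empty open interval of $K$ lifts.
\end{lemma}

\begin{proof}
The projection $g\colon C\to E$ is injective, so Theorem \ref{thm:choice} applies to it.
We obtain an embedding $\varphi\colon S(Z)\to C$ with $Z$ a perfect chain.
The thread $g\varphi\colon Z\sto E$ is monotone by Lemma \ref{lem:thread}.
Hence $T=g\varphi(Z)$ is a chain, and $\theta=pg\varphi\colon Z\to K$ is monotone.
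The function $\theta$ also underlies the morphism $S(Z)\to C\to S(K)$, so $\theta z\sqsubseteq\theta z'$ for every jump $z<z'$.

Let $z_0<z_1$ be the ends of $Z$.
We have $\varphi z_0\not\le\varphi z_1$ in $C$, whereas $g\varphi z_0\le g\varphi z_1$ in $E$.
Thus $\theta z_0\le\theta z_1$ but $\theta z_0\not\sqsubseteq\theta z_1$.
So the open interval
\[
J=\{k\in K\mid \theta z_0<k<\theta z_1\}
\]
is non-empty.
Suppose that some $k\in J$ is not a value of $\theta$.
Then the non-empty closed sets $\{z\mid\theta z\le k\}$ and $\{z\mid\theta z\ge k\}$ partition $Z$.
The greatest point $z$ of the first and the least point $z'$ of the second form a jump with $\theta z<k<\theta z'$.
This contradicts $\theta z\sqsubseteq\theta z'$.
Therefore $J\subset p(T)$, and $J$ lifts.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Suppose that every non-empty closed chain of $B$ has a non-empty relatively open subset that lifts.
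Let $f\colon A\to B$ be a morphism in $\OS$.
If $E\times_B A$ is a Priestley space, then so is $A$.
\end{lemma}

\begin{proof}
The hypothesis, applied to singletons, shows that $p$ is surjective.
So each fibre of $f$ embeds in $E\times_B A$ and is a Priestley space.
Suppose that $A$ is not a Priestley space.
Theorem \ref{thm:choice} gives an embedding $\varphi\colon S(Z)\to A$ with $Z$ a perfect chain.
By Lemma \ref{lem:thread}, $\theta=f\varphi\colon Z\to B$ is monotone.

Choose a non-empty relatively open subset $J$ of the closed chain $\theta(Z)$ that lifts.
Taking the closure of a lift, we obtain a closed chain $T\subset E$ with $J\subset p(T)$.
The non-empty open set $\theta^{-1}(J)$ contains a non-empty clopen interval $[z_0,z_1]$, which is infinite.
Form the pullback of Priestley spaces
\[
P=\{(t,z)\in T\times[z_0,z_1]\mid pt=\theta z\},
\]
where $[z_0,z_1]$ carries the total order of $Z$.
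Since $T$ is a chain, we can choose $t_0\le t_1$ in $T$ above $\theta z_0$ and $\theta z_1$.
Let $Y$ be a maximal chain of $P$ containing $(t_0,z_0)$ and $(t_1,z_1)$.
It is closed, and hence a Priestley chain.

We claim that the continuous function
\[
\psi\colon Y\sto E\times_B A,\qquad \psi(t,z)=(t,\varphi z),
\]
is a thread.
Let $(t,z)<(t',z')$ be a jump of $Y$, and suppose that $z<z''<z'$ for some $z''\in Z$.
Choose $t''\in T$ above $\theta z''$.
If $t''<t$, then $\theta z''\le pt=\theta z\le\theta z''$, so we may replace $t''$ by $t$.
Likewise, if $t''>t'$, we may replace it by $t'$.
Now $(t'',z'')$ is a point of $P$ strictly between $(t,z)$ and $(t',z')$.
It lies outside $Y$ and is comparable with every point of $Y$, contrary to maximality.
Hence $z\sqsubseteq z'$, so $\varphi z\le\varphi z'$.
Since also $t\le t'$, the claim follows.

By Lemma \ref{lem:thread}, $\psi$ is monotone.
In particular $\varphi z_0\le\varphi z_1$, that is, $z_0\sqsubseteq z_1$.
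This is impossible, because $[z_0,z_1]$ is infinite.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for a morphism $p\colon E\to B$ of Priestley spaces.
\begin{enumerate}
\item $p$ is an effective descent morphism.
\item $p$ is an effective descent morphism for monomorphisms.
\item Every chain of $B$ with at most three elements lifts, and there is no perfect chain $K$ of $B$ for which $E\times_B S(K)$ is a Priestley space.
\item Every chain of $B$ with at most three elements lifts, and every non-empty closed chain of $B$ has a non-empty relatively open subset that lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii).
The comparison functor inverts no morphism $\emptyset\to\{b\}$, so $p$ is surjective.
Hence a morphism $A\to B$ is injective if and only if its pullback along $p$ is, and the equivalence restricts as required.

ii) $\Rightarrow$ iii).
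The first half is Lemma \ref{lem:three}.
Suppose that $E\times_B S(K)$ is a Priestley space.
It is then a descent datum in $\Pries$ whose projection to $E$ is monic.
So it is isomorphic, as a descent datum, to $E\times_B A$ for a Priestley space $A$.
By Proposition \ref{prop:OS}, the comparison functor for $\OS$ is fully faithful.
Hence $S(K)\cong A$, contrary to Lemma \ref{lem:stralka}.

iii) $\Rightarrow$ iv).
Let $K$ be a non-empty closed chain.
If $k$ is an isolated point of $K$, then $\{k\}$ is relatively open and lifts.
If there is no such point, then $K$ is perfect and Lemma \ref{lem:necessary} applies.

iv) $\Rightarrow$ i).
By Proposition \ref{prop:OS}, the comparison functor for $\Pries$ is fully faithful, and every descent datum in $\Pries$ has the form $E\times_B A$ for an ordered Stone space $A$.
By Lemma \ref{lem:sufficient}, $A$ is a Priestley space.
\end{proof}

\section{Several classes of effective descent morphisms}\label{sec:classes}

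\subsection{Finite criteria --- bases without dense chains}

By a \emph{copy of $\Q$} in $B$ we mean a subset that is order-isomorphic to the rationals.
No topological condition is imposed on it.

\begin{lemma}\label{lem:Q}
A Priestley space $B$ has a perfect chain if and only if it contains a copy of $\Q$.
\end{lemma}

\begin{proof}
Let $K$ be a perfect chain, and let $K'$ be the set of its points that are not the upper end of a jump.
The lower end of any jump belongs to $K'$, so $K'$ is infinite.
If $k<k'$ are in $K'$, then the open interval between them in $K$ is non-empty, and so contains points $m<m'$.
Either $m'\in K'$, or the immediate predecessor of $m'$ belongs to $K'$ and lies in the same interval.
Thus $K'$ is densely ordered and contains a copy of $\Q$.

Conversely, let $(b_q)$ be a strictly increasing family indexed by the rationals in $(0,1)$, and let $K$ be its closure.
Define $c\colon K\to[0,1]$ by $c(k)=\sup\{q\mid b_q\le k\}$, with $\sup\emptyset=0$.
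For $r\in[0,1]$, we have $c(k)<r$ exactly when $k<b_q$ for some $q<r$, and $c(k)>r$ exactly when $k>b_q$ for some $q>r$.
So $c$ is continuous.
Its image is closed and dense, so it is surjective.
By compactness and Zorn's lemma, there is a minimal closed subset $K_0\subset K$ with $c(K_0)=[0,1]$.
If $k$ were isolated in $K_0$, the image of $K_0\setminus\{k\}$ would still be closed and dense, contrary to minimality.
Hence $K_0$ is perfect.
\end{proof}

\begin{example}\label{ex:En}
Let $B$ be a Priestley space and $n\ge 3$.
Give the Stone space
\[
N_n(B)=\{(b_1,\dots,b_n)\in B^n\mid b_1\le\dots\le b_n\}
\]
the discrete order, and put $E_n(B)=N_n(B)\times\{1<\dots<n\}$.
Evaluation $((b_1,\dots,b_n),i)\mapsto b_i$ is a morphism $p_n\colon E_n(B)\to B$ of Priestley spaces.
A chain lifts along $p_n$ exactly when it has at most $n$ elements.
\end{example}

\begin{theorem}\label{thm:bases}
The following are equivalent for a Priestley space $B$.
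\begin{enumerate}
\item $B$ contains no copy of $\Q$.
\item A morphism into $B$ is an effective descent morphism if and only if all chains with at most three elements lift along it.
\item For some $n\ge3$, every morphism into $B$ along which all chains with at most $n$ elements lift is an effective descent morphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Under i), every non-empty closed chain has an isolated point by Lemma \ref{lem:Q}.
So the second half of Theorem \ref{thm:main} iv) holds for every surjection, and ii) follows.
The implication ii) $\Rightarrow$ iii) is immediate.
If i) fails, then $B$ has a perfect chain.
Its non-empty open subsets are infinite, so none of them lifts along any $p_n$.
Thus no $p_n$ is an effective descent morphism, and iii) fails.
\end{proof}

\begin{remark}
The Priestley space associated with a spectral space has the constructible topology and the specialisation order \cite{Cor75}.
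Theorem \ref{thm:main} therefore describes effective descent in the category of spectral spaces and spectral maps, with closed chains understood as pro-constructible chains of specialisations.
A Noetherian spectral space contains no copy of $\Q$, since its closed subsets satisfy the descending chain condition.
Neither does a spectral space of finite Krull dimension.
Over such bases, three-element chains decide effectiveness, whatever the domain is.
\end{remark}

\subsection{The dual statement --- distributive lattices}

A homomorphism $h\colon D\to D'$ of distributive lattices is an \emph{effective codescent morphism} if it is an effective descent morphism in the opposite category.
We say that a surjective homomorphism $q\colon D\to L$ onto a chain \emph{extends} if there are a chain $L'$, an injective homomorphism $j\colon L\to L'$, and a homomorphism $q'\colon D'\to L'$ with $q'h=jq$.

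\begin{corollary}\label{cor:lattice}
A homomorphism $h\colon D\to D'$ is an effective codescent morphism if and only if both of the following hold.
\begin{enumerate}
\item Every homomorphism from $D$ onto a chain with at most four elements extends.
\item For every homomorphism $q$ from $D$ onto a chain $L$ with at least two elements, there are $u<v$ in $L$ such that the homomorphism $D\to[u,v]$, $x\mapsto(qx\vee u)\wedge v$, extends.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p\colon E\to B$ be the Priestley dual of $h$.
Under the duality, surjective homomorphisms correspond to embeddings, injective homomorphisms to surjections, and totally ordered lattices to Priestley chains.
Thus $q$ corresponds to a closed chain $K\subset B$, and $L$ is the lattice of clopen up-sets of $K$.
It extends exactly when $K$ is the image of a closed chain of $E$, that is, when $K$ lifts.
If $K$ has $n$ elements, then $L$ has $n+1$.
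Finally, the quotients $L\to[u,v]$ with $u<v$ correspond to the non-empty clopen intervals $v\setminus u$, which form a base of $K$.
So i) and ii) translate Theorem \ref{thm:main} iv).
\end{proof}

\begin{corollary}
Effective codescent morphisms of distributive lattices are not closed under ultraproducts.
In particular, no set of first-order sentences about $(D,D',h)$ characterises them.
\end{corollary}

\begin{proof}
For $m\ge1$, let $B_m$ be the chain with $m$ elements, and let $h_m\colon D_m\to D'_m$ be dual to $p_3\colon E_3(B_m)\to B_m$.
Each $h_m$ is an effective codescent morphism by Theorem \ref{thm:bases}.
Here $D_m$ is the chain $\{0,\dots,m\}$, and $D'_m$ is a finite power of the four-element chain.
Let $h\colon D\to D'$ be a non-principal ultraproduct of the $h_m$, with dual $p\colon E\to B$.

The classes of the sequences $(\lfloor qm\rfloor)_m$, for rational $q\in(0,1)$, form a copy of $\Q$ in the chain $D$.
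The principal filters they generate are prime, so $B$ contains a copy of $\Q$.
By Lemma \ref{lem:Q}, it has a perfect chain.

Let $c_0,\dots,c_3$ be the constant tuples in $D'_m$.
For each $x\in D'_m$, there are complemented elements $e_0,\dots,e_3$ with join $1$ such that $x\wedge e_i=c_i\wedge e_i$ for all $i$.
By \L o\'s's theorem, $D'$ has four elements $c_i$ with the same property.
A homomorphism from $D'$ to a chain sends each $e_i$ to $0$ or $1$, and at least one of them to $1$.
So it identifies $x$ with some $c_i$, and its image has at most four elements.
Hence the chains of $E$ have at most three elements.
No non-empty open subset of a perfect chain can lift, and $p$ is not an effective descent morphism.
\end{proof}

\subsection{Contrasting the literature --- finite codomains and open morphisms}

The first case solved in \cite{JS14} is that of a finite codomain.
Theorem \ref{thm:bases} extends it to the largest class of bases over which the three-element criterion is valid.
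The second case is that of morphisms which are open both for the Stone topology and for the Alexandrov topology of the order.
The next corollary shows that openness for the Stone topology is not needed.

\begin{corollary}\label{cor:finite}
If every finite chain lifts along a morphism $p$ of Priestley spaces, then $p$ is an effective descent morphism.
This applies to every surjective morphism that sends up-sets to up-sets, and to every surjective morphism that sends down-sets to down-sets.
\end{corollary}

\begin{proof}
By Remark \ref{rem:lift}, all chains lift, so Theorem \ref{thm:main} applies.
Suppose that $p$ is surjective and sends up-sets to up-sets.
Whenever $pe\le b$, there is $e'\ge e$ with $pe'=b$.
So a finite chain can be lifted one element at a time, starting from the least.
The other case is dual.
\end{proof}

\begin{example}
The condition of Theorem \ref{thm:main} lies strictly between lifting three-element chains and lifting all finite chains, even over the Cantor set $B$ with its usual order.
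The morphism $p_3\colon E_3(B)\to B$ lifts three-element chains, but it is not an effective descent morphism, since $B$ is perfect.
Now let $B'$ and $B''$ be the lower and upper halves of $B$, and consider
\[
E_3(B)+B'+B''\longrightarrow B.
\]
Each non-empty closed chain meets one of the halves in a non-empty relatively open subset, and this subset lifts.
So this is an effective descent morphism.
However, a chain with two points in each half does not lift.
\end{example}

\begin{remark}
Bezhanishvili, Mines, and Morandi \cite{BMM02} proved that every closed preorder on a scattered compact Hausdorff space satisfies the separation axiom.
Corollary \ref{cor:fibrewise} is a relative statement in the same spirit.
It assumes the axiom on the fibres, and asks for isolated points only in the closed chains of the base.
Theorem \ref{thm:choice} adds that, once the base and the fibres are Priestley spaces, Stralka's construction accounts for every failure of the axiom.
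\end{remark}

\section{Future Work}\label{sec:future}

\subsection*{Profinite preorders}
The proof of Theorem \ref{thm:choice} uses antisymmetry in the base to confine each equivalence class of $\preceq_Z$ to one fibre.
This step is unavailable over a profinite preorder.
We do not know which maps should replace threads in that setting.

\subsection*{From relations to spans}
An order is a horizontal monad in a double category of relations, and an internal category is a horizontal monad in a double category of spans.
The framework of \cite{HN23} covers both.
It is therefore natural to ask whether profiniteness of a category internal to Stone spaces can be expressed, relative to a profinite base, by a principle like Theorem \ref{thm:choice}.
Such a principle would be a first step towards describing effective descent for profinite categories.

\end{document}
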